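\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rank}{\mathrm{rank}}

\begin{document}
\title[C*-algebras of vector bundles]{A direct proof of the isomorphism theorem for C*-algebras of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Dadarlat's theorem on Cuntz-Pimsner algebras of vector bundles of rank $\geq 2$ over a compact metrizable space $X$: the algebra $O_E$ embeds unitally in $O_F$ over $X$ precisely when $1-[F]$ divides $1-[E]$ in $K^0(X)$, and the two are isomorphic over $X$ precisely when, in addition, the ranks agree. No classification theorem for C*-algebras is used. Embeddings come from the universal property of $O_E$. They are turned into isomorphisms by a short argument, based on symmetric tensors, which shows that homotopic morphisms defined on $O_E$ are approximately unitarily equivalent.
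\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a compact metrizable space and let $E$ be a hermitian complex vector bundle over $X$. The sections of $E$ form a Hilbert $C(X)$-bimodule $\Gamma(E)$, whose Cuntz-Pimsner algebra \cite{Pim} is denoted by $O_E$. It is a unital $C(X)$-algebra, that is, a unital C*-algebra equipped with a unital $*$-homomorphism from $C(X)$ to its center. Its fiber at $x$ is the Cuntz algebra $O_n$, where $n=\dim E_x$. Throughout the paper, a \emph{morphism} is a unital $C(X)$-linear $*$-homomorphism.

Our purpose is to give a simple proof of the following result of Dadarlat \cite[Thm.~1.1]{Dad}.

\begin{theorem}\label{thm:main}
Let $E$ and $F$ be complex vector bundles of rank $\geq 2$ over a compact metrizable space $X$.
\begin{itemize}
\item[(i)] There is an injective morphism $O_E\to O_F$ if and only if $1-[E]=(1-[F])h$ for some $h\in K^0(X)$.
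\item[(ii)] The $C(X)$-algebras $O_E$ and $O_F$ are isomorphic if and only if this equation has a solution $h$ of virtual rank one.
\end{itemize}
\end{theorem}

The necessity of these conditions follows quickly from Pimsner's exact sequence, and for this we argue as in \cite{Dad}. The difficulty is to construct the maps. In \cite{Dad} an element of $KK_X(O_E,O_F)$ is obtained from the triangulated structure of $KK_X$ \cite{MN} and an $O_\infty$-absorption theorem \cite{BK}. It is then lifted to an embedding or an isomorphism by Kirchberg's classification of non-simple purely infinite algebras \cite{Kir}. Gabe \cite{Gabe:qf} has proved an analogous result for quasi-free group actions by a short argument of the same kind, which rests on the Gabe-Szab\'o classification \cite{GS}. For finite CW complexes, Sogabe \cite{Sog} has recovered Dadarlat's count of the algebras $O_E$ from Dadarlat-Pennig theory and the homotopy groups of automorphism groups of Kirchberg algebras. All these approaches depend on the classification of purely infinite C*-algebras.

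We work instead with the generators of $O_E$. A morphism $O_E\to O_F$ is the same thing as an equivalence between two projections over $O_F$, and this leads to (i) in a few lines. For (ii) we need a uniqueness theorem. Call two morphisms $\phi_0,\phi_1:A\to B$ \emph{homotopic}, and write $\phi_0\simeq\phi_1$, if they are joined by a point-norm continuous path of morphisms. Call them \emph{approximately unitarily equivalent} if there are unitaries $u_k\in B$ such that $u_k\phi_0(b)u_k^*\to\phi_1(b)$ for all $b\in A$.

\begin{theorem}\label{thm:unique}
Let $E$ be a vector bundle of rank $\geq 2$ over $X$ and let $B$ be any unital $C(X)$-algebra. Then homotopic morphisms $O_E\to B$ are approximately unitarily equivalent.
\end{theorem}

The assumption on the rank cannot be dropped. If $X$ is a point and $E$ has rank one, then $O_E=C(\mathbb{T})$, and rotations give homotopic automorphisms which are not approximately unitarily equivalent.

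When the ranks of $E$ and $F$ agree, a theorem of Dold shows that any morphism $O_E\to O_F$ has a homotopy inverse. Together with Theorem~\ref{thm:unique} this gives the next statement, which reduces (ii) to (i).

\begin{theorem}\label{thm:iso}
Let $E$ and $F$ be vector bundles over $X$ with $\dim E_x=\dim F_x\geq 2$ for all $x$. Then every morphism $O_E\to O_F$ is approximately unitarily equivalent to an isomorphism of $C(X)$-algebras.
\end{theorem}

Apart from basic properties of $O_E$ and transversality, we quote four classical results: Pimsner's exact sequence, Cuntz's theorem that $O_n$ is simple with connected unitary group, Dold's theorem on fiber homotopy equivalences, and Elliott's approximate intertwining. Each is stated where it is used.

Several of the ideas below have precedents. The model for Theorem~\ref{thm:unique} is R{\o}rdam's uniqueness theorem for maps out of Cuntz algebras \cite{Ror:cuntz}, proved by means of the Rokhlin property of the shift and bounds on exponential length. We use neither. Their place is taken by a single projection which is almost orthogonal to its first few shifts (Lemma~\ref{lem:wander}). Averaging along the translates of such a projection is a familiar device in Rokhlin-type arguments; compare also \cite{GS}. The trick of sampling a homotopy and shifting the resulting direct sum appears in the work of Lin and Phillips \cite{LP,Phi}. The comparison of two maps through projections in the commutant of their direct sum goes back to Connes, and we use it in the manner of Gabe \cite{Gabe:O2,Gabe:Oinf}. Finally, Dadarlat \cite{Dad:fiber} has proved a $KK_X$-counterpart of Dold's theorem for finite dimensional $X$. For our purposes the original topological theorem is enough.

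Section~\ref{sec:embed} contains the proof of Theorem~\ref{thm:main}(i). We prove Theorem~\ref{thm:unique} in Section~\ref{sec:unique}, and Theorems~\ref{thm:iso} and~\ref{thm:main}(ii) in Section~\ref{sec:iso}.

\section{When does $O_E$ embed in $O_F$?}\label{sec:embed}
In this section we fix notation and settle the embedding problem. The space $X$ is a finite disjoint union of clopen sets on which the ranks of $E$ and $F$ are constant, and each of our theorems can be proved on these sets separately. So we assume from now on that both ranks are constant and at least $2$, and we set $n=\rank(E)$.

Realize $E$ as the range of a projection $e=(e_{ij})\in M_d(C(X))$. The algebra $O_E$ is generated by elements $S_\xi$, $\xi\in\Gamma(E)$, which depend $C(X)$-linearly on $\xi$. If $\xi_1,\dots,\xi_d$ are the columns of $e$ and $s_i=S_{\xi_i}$, then the row $s=(s_1,\dots,s_d)$ satisfies
\begin{equation}\label{eq:rel}
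s^*s=e,\qquad ss^*=1.
\end{equation}
Pimsner's universal property \cite[Sec.~3]{Pim} says that $O_E$ is the universal unital $C(X)$-algebra generated by the entries of such a row. In particular, a trivialization of $E$ over a closed set $Y$ identifies the restriction of $O_E$ to $Y$ with $C(Y)\otimes O_n$. Thus $O_E$ is the section algebra of a locally trivial bundle with fiber $O_n$, see \cite{Vas}. The formula $S_{\eta_1\otimes\cdots\otimes\eta_r}=S_{\eta_1}\cdots S_{\eta_r}$ defines $S_\eta$ for $\eta\in\Gamma(E^{\otimes r})$, and $S_\eta^*S_\zeta=\langle\eta,\zeta\rangle$. Orthonormal sections of $E^{\otimes r}$ therefore give isometries with orthogonal ranges. The following lemma provides such sections.

\begin{lemma}\label{lem:sections}
Let $V$ be the bundle associated to $E$ by a unitary representation of $U(n)$. If $\rank(V)\geq k+d^2$, then $V$ has $k$ orthonormal sections.
\end{lemma}
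\begin{proof}
View $e$ as a map from $X$ to the Grassmannian $G$ of $n$-planes in $\mathbb{C}^d$, a closed manifold of dimension less than $d^2$. Then $V$ is the pullback of a smooth bundle over $G$. By transversality, a smooth bundle over $G$ whose rank exceeds $\dim G$ has a unit section. Pass to its orthogonal complement and repeat.
\end{proof}

For projections $p,q$ in matrix algebras over a unital C*-algebra $D$, we write $p\sim q$ for Murray-von Neumann equivalence and $p\precsim q$ for subequivalence. Let us call $p$ \emph{large} if $r\precsim p$ for all projections $r$ over $D$. If $p\in D$ and $1\oplus 1\precsim p$, then $1_k\precsim 1\precsim p$ for all $k$, so that $p$ is large. The next lemma is due to Cuntz \cite[Sec.~1]{Cun:K}.

\begin{lemma}\label{lem:cuntz}
If $p$ and $q$ are large and $[p]=[q]$ in $K_0(D)$, then $p\sim q$.
\end{lemma}
\begin{proof}
We compute in the Murray-von Neumann semigroup of $D$. There is $r$ such that $p+r=q+r$. By largeness, there are $p'$ and $q'$ such that $p=p+r+p'$ and $q=q+r+q'$. Hence
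\[
p=q+r+p'=(q+r+q')+r+p'=(p+r+p')+r+q'=p+r+q'=q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Since $O_n$ is simple \cite{Cun:simple}, any morphism $O_E\to O_F$ is injective on each fiber, and hence injective. By \eqref{eq:rel}, such a morphism exists if and only if $e\sim 1$ over $O_F$.

Both projections are large over $O_F$. Indeed, Lemma~\ref{lem:sections}, applied to $F$ and a high tensor power of $F$, gives isometries $t_1,\dots,t_d\in O_F$ with orthogonal ranges. As $d\geq 2$, the unit is large. The column $y=n^{-1/2}e\,(t_1,\dots,t_d)^{\mathrm{T}}$ satisfies $ey=y$ and $y^*y=n^{-1}\sum_i e_{ii}=1$. Thus $1\precsim e$, and $e$ is large too.

By Lemma~\ref{lem:cuntz}, a morphism exists if and only if $1-[E]$ lies in the kernel of the map $K^0(X)\to K_0(O_F)$ induced by the inclusion of $C(X)$. This kernel is $(1-[F])K^0(X)$, because Pimsner's sequence \cite[Sec.~4]{Pim}
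\[
K^0(X)\xrightarrow{\ 1-[F]\ }K^0(X)\longrightarrow K_0(O_F)
\]
is exact.
\end{proof}

\section{Proof of Theorem~\ref{thm:unique}}\label{sec:unique}
Let us recall the canonical unital endomorphism $\lambda(b)=\sum_i s_ibs_i^*$ of $O_E$. For each $r$ there is a $*$-homomorphism $\Gamma(\End\, E^{\otimes r})\to O_E$ which sends the operator $\eta\langle\zeta,\cdot\,\rangle$ to $S_\eta S_\zeta^*$. If $c$ is sent to $b$, then $c\otimes 1_E$ is also sent to $b$, whereas $1_E\otimes c$ is sent to $\lambda(b)$. We begin by finding a large projection which is almost orthogonal to its first few images under $\lambda$.

\begin{lemma}\label{lem:wander}
For all $k,N\geq 1$ and $\delta>0$ there is a row $w\in M_{1,k}(O_E)$ with $w^*w=1_k$ such that the projection $q=ww^*$ satisfies $\|q\lambda^j(q)\|\leq\delta$ for $1\leq j\leq N$.
\end{lemma}
\begin{proof}
Fix an integer $a\geq\max\{N,k+d^2\}$ such that $N/(a+1-N)\leq\delta$. Let $V\subset E^{\otimes(a+1)}$ be the orthogonal complement of $\Sym^{a+1}E$ in $\Sym^aE\otimes E$. Since $n\geq 2$,
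\[
\rank(V)=n\binom{n+a-1}{a}-\binom{n+a}{a+1}=\frac{a(n-1)}{a+1}\binom{n+a-1}{a}\geq a.
\]
By Lemma~\ref{lem:sections}, $V$ has orthonormal sections $\eta_1,\dots,\eta_k$. Set $w=(S_{\eta_1},\dots,S_{\eta_k})$. Then $w^*w=1_k$, and $q$ is the image of the projection onto a subbundle of $V$. So it suffices to show that $|\langle\alpha,\beta\rangle|\leq\delta$ for all $x\in X$, $1\leq j\leq N$ and all unit vectors
\[
\alpha\in V_x\otimes E_x^{\otimes j},\qquad \beta\in E_x^{\otimes j}\otimes V_x.
\]

For $1\leq i\leq a+1$, let $\tau_i$ be the self-adjoint unitary which exchanges the tensor factors $i$ and $a+1$, with $\tau_{a+1}=1$. The vector $\alpha$ is symmetric in the first $a$ factors. Hence $\frac{1}{a+1}\sum_i\tau_i\alpha$ is its symmetrization in the first $a+1$ factors, and this vanishes by the definition of $V$. The vector $\beta$ is symmetric in the factors $j+1,\dots,j+a$, so that $\tau_i\beta=\beta$ for $j<i\leq a+1$. Therefore
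\[
0=\sum_{i=1}^{a+1}\langle\tau_i\alpha,\beta\rangle=(a+1-j)\langle\alpha,\beta\rangle+\sum_{i=1}^{j}\langle\tau_i\alpha,\beta\rangle,
\]
and $|\langle\alpha,\beta\rangle|\leq j/(a+1-j)\leq\delta$.
\end{proof}

By averaging we now obtain approximate intertwiners between arbitrary morphisms.

\begin{lemma}\label{lem:intertwine}
Let $B$ be a unital $C(X)$-algebra, let $\phi:O_E\to B$ and $\psi:O_E\to M_k(B)$ be morphisms, and let $\varepsilon>0$. Then there is a row $v\in M_{1,k}(B)$ such that $\|v^*v-1_k\|\leq\varepsilon$ and
\[
\|\phi(b)v-v\psi(b)\|\leq\varepsilon\quad\text{for } b\in\{s_1,\dots,s_d,s_1^*,\dots,s_d^*\}.
\]
\end{lemma}
\begin{proof}
Define a linear map $T$ on $M_{1,k}(B)$ by $T(y)=\sum_i\phi(s_i)\,y\,\psi(s_i)^*$. The elements $s_i^*s_j=e_{ij}$ are central and $se=s$. It follows that
\begin{equation}\label{eq:T}
T(y)\psi(s_i)=\phi(s_i)y,\qquad \phi(s_i)^*T(y)=y\psi(s_i)^*.
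\end{equation}
The second identity gives, for $b\in O_E$,
\begin{equation}\label{eq:T2}
T(y)^*T(y)=\sum_i\psi(s_i)\,y^*y\,\psi(s_i)^*,\qquad \phi(\lambda(b))T(y)=T(\phi(b)y).
\end{equation}

Choose $N$ with $2N^{-1/2}\leq\varepsilon$, and take $w$ and $q$ from Lemma~\ref{lem:wander} with $\delta=\varepsilon/N$. Set $y_j=T^j(\phi(w))$ for $j\geq 0$. By \eqref{eq:T2} and induction, $y_j^*y_j=1_k$ and $\phi(\lambda^j(q))y_j=y_j$. Consequently
\[
\|y_i^*y_j\|\leq\|\lambda^i(q)\lambda^j(q)\|\leq\|q\lambda^{j-i}(q)\|\leq\delta\quad\text{for } 0\leq i<j<N.
\]
The row $v=N^{-1/2}(y_0+\dots+y_{N-1})$ therefore satisfies $\|v^*v-1_k\|\leq N\delta=\varepsilon$. Moreover $\|T(v)-v\|=N^{-1/2}\|y_N-y_0\|\leq\varepsilon$. This finishes the proof, since by \eqref{eq:T}
\begin{align*}
\phi(s_i)v-v\psi(s_i)&=(T(v)-v)\psi(s_i),\\
\phi(s_i)^*v-v\psi(s_i)^*&=\phi(s_i)^*(v-T(v)).\qedhere
\end{align*}
\end{proof}

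\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\phi_t:O_E\to B$, $t\in[0,1]$, be a homotopy. For $k\geq 1$ consider the morphism
\[
\Phi_k=\mathrm{diag}(\phi_0,\phi_{1/k},\phi_{2/k},\dots,\phi_1):O_E\to M_{k+1}(B),
\]
and denote the matrix units of $M_{k+1}$ by $f_{ij}$, $0\leq i,j\leq k$. The sequence $(\Phi_k)$ induces a morphism
\[
\Phi:O_E\to C:=\prod_k M_{k+1}(B)\Big/\bigoplus_k M_{k+1}(B).
\]
Let $D$ be the commutant of $\Phi(O_E)$ in $C$. The sequences $(f_{00})_k$ and $(f_{kk})_k$ define projections $p_0$ and $p_1$ in $D$. We will show that they are equivalent in $D$.

First, let $z\in C$ be the class of the sequence $z_k=\sum_{j=0}^{k-1}f_{j+1,j}$. For $b\in O_E$,
\[
\|\Phi_k(b)z_k-z_k\Phi_k(b)\|=\max_{0\leq j<k}\|\phi_{(j+1)/k}(b)-\phi_{j/k}(b)\|\longrightarrow 0,
\]
so that $z\in D$. Since $z^*z=1-p_1$ and $zz^*=1-p_0$, we have $[p_0]=[p_1]$ in $K_0(D)$.

Next, apply Lemma~\ref{lem:intertwine} to $\phi_0$ and $\Phi_k\oplus\Phi_k$ with $\varepsilon=1/k$. Write the resulting row as $(v_k',v_k'')$, where $v_k',v_k''\in M_{1,k+1}(B)$. Regard $v_k'$ and $v_k''$ as square matrices supported in the top row. The two sequences then define isometries $v',v''\in C$ with orthogonal ranges, both dominated by $p_0$. They commute with all $\Phi(s_i)$ and $\Phi(s_i)^*$, and hence belong to $D$. Thus $1\oplus 1\precsim p_0$ over $D$, and $p_0$ is large. The same argument with $\phi_1$ and the bottom row shows that $p_1$ is large.

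Lemma~\ref{lem:cuntz} now gives $u\in D$ with $u^*u=p_0$ and $uu^*=p_1$. As $u=p_1up_0$, it is represented by a sequence $(u_kf_{k0})_k$ with $u_k\in B$. The properties of $u$ mean that
\[
u_k^*u_k\to 1,\qquad u_ku_k^*\to 1,\qquad \phi_1(b)u_k-u_k\phi_0(b)\to 0\quad (b\in O_E).
\]
For large $k$ the elements $u_k$ are invertible, and the unitaries $u_k|u_k|^{-1}$ implement the required equivalence.
\end{proof}

\section{From embeddings to isomorphisms}\label{sec:iso}
In this section we finish the proof of Theorem~\ref{thm:main}. We need two facts from topology.

The first is Dold's theorem \cite[Thm.~3.3]{Dold}. Let $f:P\to Q$ be a continuous fiber-preserving map between spaces over a compact Hausdorff space $X$. If $f$ is a fiber homotopy equivalence over each member of an open cover of $X$, then it is a fiber homotopy equivalence.

The second concerns the space $H$ of unital endomorphisms of $O_n$, with the point-norm topology. Composition in $H$ is jointly continuous. If $t_1,\dots,t_n$ are the standard generators of $O_n$, then $\alpha\mapsto\sum_i\alpha(t_i)t_i^*$ is a homeomorphism from $H$ onto the unitary group of $O_n$, and this group is path connected by \cite[Thms.~1.9 and~3.8]{Cun:K}. Thus $H$ is path connected. Moreover, as in the unitary group of any C*-algebra, each point has a contractible neighborhood.

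\begin{proposition}\label{prop:homotopy}
Suppose that $E$ and $F$ both have rank $n\geq 2$. For every morphism $\phi:O_E\to O_F$ there is a morphism $\psi:O_F\to O_E$ such that $\psi\phi\simeq\id$ and $\phi\psi\simeq\id$.
\end{proposition}
\begin{proof}
Let $P$ and $Q$ be the bundles over $X$ whose fibers at $x$ consist of the unital $*$-homomorphisms $(O_F)_x\to(O_E)_x$ and $(O_E)_x\to(O_E)_x$, respectively. They are topologized by the local identifications with $U\times H$ that come from trivializations of $E$ and $F$ over open sets $U$. Continuous sections of $P$ and $Q$ correspond to morphisms $O_F\to O_E$ and $O_E\to O_E$. Since $X$ is compact, homotopies of sections give homotopies of morphisms.

Define $f:P\to Q$ by $f(x,\beta)=(x,\beta\circ\phi_x)$, where $\phi_x$ is the map induced by $\phi$ on the fiber at $x$. Over a trivializing neighborhood $U$ of a given point, $x\mapsto\phi_x$ is a continuous map $U\to H$. After shrinking $U$ it takes values in a contractible subset of $H$. As $H$ is path connected, it is then homotopic to the constant map with value $\id$. Hence the restriction of $f$ to $U\times H$ is fiber homotopic to the identity.

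By Dold's theorem, $f$ has a fiber homotopy inverse $g:Q\to P$. Let $\sigma$ be the section of $Q$ given by the identity of $O_E$, and let $\psi$ be the morphism given by the section $g\circ\sigma$. The section $f\circ g\circ\sigma$ corresponds to $\psi\phi$ and is homotopic to $\sigma$. Thus $\psi\phi\simeq\id$.

Applying what we have proved to $\psi$, we find $\phi':O_E\to O_F$ with $\phi'\psi\simeq\id$. Then $\phi\simeq\phi'\psi\phi\simeq\phi'$, and so $\phi\psi\simeq\id$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let us recall Elliott's approximate intertwining \cite[Cor.~2.3.4]{Ror:book}. Suppose that $\phi:A\to B$ and $\psi:B\to A$ are unital $*$-homomorphisms of separable C*-algebras, and that $\psi\phi$ and $\phi\psi$ are approximately unitarily equivalent to the identity maps. Then $\phi$ is approximately unitarily equivalent to an isomorphism $\rho:A\to B$.

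The algebras $O_E$ and $O_F$ are separable because $X$ is metrizable. By Proposition~\ref{prop:homotopy} and Theorem~\ref{thm:unique}, the intertwining applies to any morphism $\phi:O_E\to O_F$. The resulting isomorphism $\rho$ agrees with $\phi$ on $C(X)$, since $C(X)$ is central in $O_F$. Hence $\rho$ is $C(X)$-linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Suppose that $1-[E]=(1-[F])h$ with $h$ of virtual rank one. Then $E$ and $F$ have the same rank. Part (i) provides a morphism $O_E\to O_F$, and Theorem~\ref{thm:iso} shows that $O_E\cong O_F$ as $C(X)$-algebras.

Conversely, if $O_E\cong O_F$ as $C(X)$-algebras, then part (i) gives $h,h'\in K^0(X)$ with $1-[E]=(1-[F])h$ and $1-[F]=(1-[E])h'$. Since $E$ and $F$ have rank $\geq 2$, the virtual ranks of $h$ and $h'$ at each point are positive integers whose product is $1$. Thus $h$ has virtual rank one.
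\end{proof}

Let us note that the last paragraph uses only the equality of the ideals $(1-[E])K^0(X)$ and $(1-[F])K^0(X)$. Hence this equality is also equivalent to the existence of a $C(X)$-linear isomorphism $O_E\cong O_F$.

\end{document}
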